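\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Looking one way only\\ from a set of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\dedicatory{Two roads diverged in a yellow wood,\\ And sorry I could not travel both\\
\flushright R.~Frost, \textit{The Road Not Taken}}
\begin{document}

\begin{abstract}
We construct a compact set of uniqueness that carries a nonzero pseudomeasure whose Fourier coefficients tend to $0$ as $n\to+\infty$. This answers a question of Kozma and Olevski\u{\i}. We also prove that such decay cannot be rapid: a compact set that carries a nonzero distribution whose coefficients, on one side, decrease faster than every power carries a Rajchman probability measure. In the latter theorem, no fixed power is sufficient.
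\end{abstract}
\maketitle

\section{Introduction}

G.~Cantor proved that a trigonometric series converging to $0$ everywhere has zero coefficients, and he then asked which sets of points may be left out of the hypothesis. These are the \textit{sets of uniqueness}. For compact sets, his question later became one about supports. A compact set is a set of uniqueness precisely if it carries no nonzero distribution whose Fourier coefficients tend to $0$ \textit{in both directions}, see \cite{KS,KL}.

A.~Rajchman had found that, for a measure, it is enough to look in one direction: if $\hat\mu(n)\to0$ as $n\to+\infty$, then also $\hat\mu(n)\to0$ as $n\to-\infty$, see \cite{Ra} and the quantitative version in \cite{dLK}. For a \textit{pseudomeasure}, that is, a distribution with bounded coefficients, this is of course false. One might still hope that the symmetry survives in the support. G.~Kozma and A.~Olevski\u{\i} put the question as follows, see \cite[Question (ii)]{KO13}:
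\begin{quote}\it
Does there exist a compact of uniqueness $K$ which supports a pseudo-measure $S$ with $\hat S(n)=o(1)$ as $n\to+\infty$?
\end{quote}
They observed that the classical examples of sets of uniqueness, the $H^{(n)}$-sets, do not. As far as we know, the question has remained open. We answer it in the affirmative.

The two sides of the spectrum have been compared for several other kinds of decay. S.~Khrushchev \cite{Kh} and, recently, A.~Limani and T.~Persson \cite{LP} and L.~Bergqvist, A.~Limani and B.~Malman \cite{BLM} found sets that carry measures with much better decay on one side than they admit on both. These sets have positive Lebesgue measure, so they are not sets of uniqueness. For a range of weighted $\ell^2$-conditions, the supports of measures do not distinguish one side from two, see \cite{BLM}. J.~Esterle \cite{Es} showed that a Kronecker set may carry a nonzero distribution with one-sided decay, but the coefficients on the other side are then unbounded.

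There are seven Sections. Section 2 recalls how one recognizes a set of uniqueness. Section 3 contains two Lemmas, one on a staircase that is close to the cosine, and one on what happens to a product measure when the sum of the heights of the steps is prescribed. In Section 4 we extrapolate such measures to an imaginary value of a parameter, and thereby remove their positive frequencies. Section 5 answers the question of Kozma and Olevski\u{\i} (Theorem \ref{T:main}). Section 6 proves that the symmetry returns if the one-sided decay is faster than every power, even if the other side is unbounded (Theorem \ref{T:smooth}). Section 7 shows that this Theorem fails for each fixed power, and mentions a case that we leave undecided.

We first need a way of telling that a set is small.

\section{Piatetski-Shapiro's test}

We write $\T=\R/2\pi\Z$. Integrals over $\T$ and $\T^N$ are taken with respect to Haar measure of total mass $1$. For a distribution $S$ on $\T$, we define $\hat S(n):=\langle S,e^{-inx}\rangle$. A compact set $E$ \textit{carries} $S$ if $\supp S\subseteq E$. A distribution $S$ is a \textit{pseudofunction} if $\hat S(n)\to0$ as $|n|\to\infty$. A measure that is a pseudofunction is called a \textit{Rajchman measure}.

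We let $A$ be the algebra of the continuous functions $f$ on $\T$ such that $\|f\|_A:=\sum_n|\hat f(n)|<\infty$. A pseudomeasure $S$ acts on $A$ by $\langle S,f\rangle=\sum_n\hat f(n)\hat S(-n)$. If $f$ vanishes on a \textit{neighbourhood} of $\supp S$, then $\langle S,f\rangle=0$, as one sees by convolving $f$ with a smooth approximate identity of small support.

A set $E\subseteq\T$ is a \textit{set of uniqueness} if every trigonometric series that converges to $0$ at all points outside $E$ has zero coefficients. We use the following classical result, see \cite{KS} and \cite[Chapter II]{KL}.

\begin{theorem}[Piatetski-Shapiro, Kahane--Salem]\label{T:classical}
A compact subset of $\T$ is a set of uniqueness if and only if it carries no nonzero pseudofunction.
\end{theorem}

The next argument goes back to I.~Piatetski-Shapiro \cite{PS}.

\begin{lemma}\label{L:test}
Let $E\subseteq\T$ be compact. Let $F_1,F_2,\ldots$ in $A$, positive integers $\nu_1<\nu_2<\ldots$ and a constant $C$ be given such that, for each $k$, $\hat F_k(0)=1$, $\|F_k\|_A\le C$, and $x\mapsto F_k(\nu_kx)$ vanishes on a neighbourhood of $E$. Then every pseudomeasure $T$ carried by $E$ satisfies
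$$\sup_n|\hat T(n)|\le C\limsup_{|n|\to\infty}|\hat T(n)|.$$
In particular, $E$ is a set of uniqueness.
\end{lemma}

\begin{proof}
For all $n$ and $k$,
$$0=\langle T,e^{-inx}F_k(\nu_kx)\rangle=\hat T(n)+\sum_{l\ne0}\hat F_k(l)\hat T(n-l\nu_k).$$
Fix $n$, let $k\to\infty$, and use Theorem \ref{T:classical}.
\end{proof}

An \textit{$H$-set} is a subset of a set of the form $\{x\mid \nu_kx\notin I\text{ for all }k\}$, where $I$ is a nonempty open arc and $\nu_1<\nu_2<\ldots$. Lemma \ref{L:test} applies to compact $H$-sets: let every $F_k$ be one and the same smooth function supported in $I$.

\section{Two preparations}

\subsection{A staircase close to the cosine}
Lemma \ref{L:test} asks for functions that vanish on open sets. We therefore replace the cosine by a function that is locally constant on most of the circle.

\begin{lemma}\label{L:stair}
Let $0<\delta<1$. There exist a positive integer $m$, even real functions $h$ in $A$ and $w$ in $C^\infty(\T)$, and an open set $P\supseteq\supp w$ such that:
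\begin{enumerate}[\upshape (i)]
\item $\hat h(0)=0$, $|h|\le1$ and $\|h-\cos\|_A\le\delta$;
\item $0\le w\le1$ and $\int w\ge1-\delta$;
\item the function $H:=mh$ is integer-valued on $P$, and it takes each of the values $0,1$ at some point where $w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta:=\delta/2$. Let $\Phi:\R\to\R$ be the continuous function that equals the integer $k$ on $[k-\frac{1-\eta}2,k+\frac{1-\eta}2]$ and is linear on each of the remaining intervals. Note that $\Phi$ is odd, that $|\Phi(t)-t|\le\frac12$, and that $\Phi(t)-t$ has Lipschitz constant at most $1/\eta$. Choose a smooth function $\psi$ of period $1$, supported in $\{t\mid\dist(t,\Z)<\frac{1-\eta}2\}$, such that $0\le\psi\le1$, $\psi(0)=1$ and $\int_0^1\psi>1-\delta$. Define
$$h(\theta):=\tfrac1m\Phi(m\cos\theta),\qquad w(\theta):=\psi(m\cos\theta),$$
and let $P$ be the set of all $\theta$ such that $\dist(m\cos\theta,\Z)<\frac{1-\eta}2$. Then (iii) holds, $|h|\le1$, and $\hat h(0)=0$, because $h(\theta+\pi)=-h(\theta)$.

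The function $u:=h-\cos$ satisfies $|u|\le\frac1{2m}$ and has Lipschitz constant at most $1/\eta$. Treat the ranges $|n|\le m$ and $|n|>m$ separately. The Cauchy--Schwarz inequality and Parseval's identity give
$$\|u\|_A\le\frac{\sqrt{2m+1}}{2m}+\frac1\eta\sqrt{\frac2m}.$$
So (i) holds for large $m$.

The distribution of $\cos\theta$ has an integrable density. Hence, for each integer $l\neq0$, $\int e^{2\pi ilm\cos\theta}\,d\theta\to0$ as $m\to\infty$. Expanding $\psi$ in its Fourier series, we find $\int w\to\int_0^1\psi$. So (ii) holds for large $m$.
\end{proof}

\subsection{Prescribing the sum of the heights}
We need the local limit theorem of B.~Gnedenko, see \cite[\S49]{GK}. Let $X_1,X_2,\ldots$ be independent and identically distributed integer-valued random variables, with mean $a$, variance $\sigma^2\in(0,\infty)$ and maximal span $1$. The theorem says that, uniformly in the integer $M$,
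$$\sigma\sqrt{2\pi N}\;\mathbf P(X_1+\dots+X_N=M)-e^{-(M-Na)^2/(2\sigma^2N)}\to0\qquad(N\to\infty).$$

\begin{lemma}\label{L:cond}
Let $p$ be a smooth probability density on $\T$. Let $H$ be continuous and integer-valued on an open set containing $\supp p$, and assume that $H$ takes each of the values $0,1$ at some point where $p>0$. Put $a:=\int Hp$ and $M:=\lfloor Na\rfloor$. For large $N$, there is a number $Z_N>0$ such that
$$p^{[N]}(\theta_1,\ldots,\theta_N):=Z_N^{-1}\,\mathbf 1_{\{H(\theta_1)+\dots+H(\theta_N)=M\}}\prod_{j=1}^Np(\theta_j)$$
is a smooth probability density on $\T^N$. Moreover,
$$\lim_{N\to\infty}\ \sup_{n\in\Z^N}\Bigl|\widehat{p^{[N]}}(n)-\prod_{j=1}^N\hat p(n_j)\Bigr|=0.$$
\end{lemma}

\begin{proof}
$H$ is locally constant near $\supp p$ and takes finitely many values on $\supp p$. So each of the functions $p\mathbf 1_{\{H=v\}}$ is smooth, and then so is $p^{[N]}$. The number $Z_N$ is the probability that $\sum_jH(\theta_j)=M$, when the $\theta_j$ are independent with density $p$. By the local limit theorem, there is $c>0$ such that $Z_N\ge c/\sqrt N$ for large $N$.

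For $l$ in $\Z$ and $|t|\le\pi$, define $\varphi_l(t):=\int p(\theta)e^{itH(\theta)}e^{-il\theta}\,d\theta$. Then
\begin{equation}\label{E:inv}
Z_N\,\widehat{p^{[N]}}(n)=\frac1{2\pi}\int_{-\pi}^\pi e^{-itM}\prod_{j=1}^N\varphi_{n_j}(t)\,dt .
\end{equation}
We make three observations.
\begin{enumerate}[\upshape 1.]
\item Let $\pi_0,\pi_1>0$ be the probabilities of $H=0$ and $H=1$. Then $1-|\varphi_0(t)|^2\ge2\pi_0\pi_1(1-\cos t)$. So there is $b>0$ such that $|\varphi_0(t)|\le e^{-bt^2}$.
\item For $l\ne0$, $|\varphi_l(t)|\le\sum_v|\int_{\{H=v\}}p\,e^{-il\theta}\,d\theta|$. This sum is less than $1$, since $e^{-il\theta}$ is not constant on any set of positive measure, and it tends to $0$ as $|l|\to\infty$. So there is $\gamma\in(0,1)$ such that $|\varphi_l(t)|\le\gamma$ for all $l\ne0$ and all $t$.
\item With $B:=\max_{\supp p}|H|$, one has $|\varphi_l(t)-\hat p(l)|\le B|t|$ for all $l$ and $t$.
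\end{enumerate}
Fix a positive integer $R$ and let $N\ge2R$ be large. Let $n$ in $\Z^N$ have exactly $r$ nonzero coordinates. Below, $C$ denotes constants that depend on $p$ and $H$ only.

\textit{Case (i)}: $r>R$. By 2, $|\prod_j\hat p(n_j)|\le\gamma^R$. If $r\le N/2$, then, by 1 and 2, the right side of \eqref{E:inv} has modulus at most $C\gamma^R/\sqrt N$. If $r>N/2$, its modulus is at most $\gamma^{N/2}$. Conclude:
$$\Bigl|\widehat{p^{[N]}}(n)-\prod_j\hat p(n_j)\Bigr|\le C\gamma^R+C\sqrt N\gamma^{N/2}.$$

\textit{Case (ii)}: $r\le R$. Using \eqref{E:inv} for $n$ and for $0$, we see that $Z_N\bigl(\widehat{p^{[N]}}(n)-\prod_j\hat p(n_j)\bigr)$ equals
$$\frac1{2\pi}\int_{-\pi}^\pi e^{-itM}\varphi_0(t)^{N-r}\Bigl(\prod_{n_j\ne0}\varphi_{n_j}(t)-\varphi_0(t)^r\prod_{n_j\ne0}\hat p(n_j)\Bigr)dt.$$
By 3, the expression in large brackets has modulus at most $2RB|t|$. By 1, the integral then has modulus at most $CR/N$. Conclude:
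$$\Bigl|\widehat{p^{[N]}}(n)-\prod_j\hat p(n_j)\Bigr|\le CR/\sqrt N.$$

The upper limit, as $N\to\infty$, of the supremum in the Lemma is thus at most $C\gamma^R$, and $R$ is arbitrary.
\end{proof}

\section{Two functions with disjoint supports}

\subsection{Extrapolating to an imaginary point}
In this Section, $\beta:=\frac1{100}$ and $y^*:=-i\beta$. The reason for the latter choice is the identity
$$1+2\beta\cos\theta+2y^*\sin\theta=1+2\beta e^{-i\theta},$$
whose right side has no positive frequencies.

\begin{lemma}\label{L:extra}
For each $K\ge1$, there exist $y_0,\ldots,y_K$ in $[0,\beta]$ and complex numbers $\rho_0,\ldots,\rho_K$ such that $\sum_s|\rho_s|\le8^K$ and $\sum_s\rho_sQ(y_s)=Q(y^*)$ for every polynomial $Q$ of degree at most $K$.
\end{lemma}

\begin{proof}
Define $y_s:=\beta s/K$ and $\rho_s:=\prod_{l\ne s}\frac{y^*-y_l}{y_s-y_l}$, and use Lagrange's formula. As $|y^*-y_l|\le\sqrt2\beta$,
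$$\sum_s|\rho_s|\le\sum_s\frac{(\sqrt2K)^K}{s!\,(K-s)!}=\frac{(2\sqrt2K)^K}{K!}\le(2\sqrt2e)^K\le8^K.\qedhere$$
\end{proof}

\subsection{The construction on a torus}
It is essential that the constant $400$ in the next Lemma does not depend on $\varepsilon$.

\begin{lemma}\label{L:torus}
Let $0<\varepsilon\le\frac1{1000}$. There exist $N$, a function $u$ in $A$ and a function $g$ in $C^\infty(\T^N)$ such that:
\begin{enumerate}[\upshape (i)]
\item $\hat u(0)=0$ and $\|u\|_A\le400$;
\item $\frac1N\sum_{j=1}^Nu(\theta_j)=1$ on a neighbourhood of $\supp g$;
\item $\hat g(0)=1$, and $|\hat g(n)|\le\frac1{30}$ for all $n\ne0$;
\item $|\hat g(n)|\le\varepsilon$ for all $n$ that have a positive coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=\varepsilon/6$, and take $m,h,H,w,P$ from Lemma \ref{L:stair}. For complex $y$ with $|y|\le\beta$, define
$$q_y(\theta):=1+2\beta\cos\theta+2y\sin\theta,\qquad W:=\int wq_0,\qquad p_y:=wq_y/W.$$
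As $w$ and $h$ are even, $\int p_y=1$ and $\int hp_y=\int hp_0$, for all $y$. For real $y$, $p_y$ is a smooth probability density that is positive exactly where $w$ is.

Note: $|q_y|\le1.04$ and $1-1.04\delta\le W\le1$. Writing $p_y-q_y=(w-1)q_y+(W^{-1}-1)wq_y$, we obtain $\int|p_y-q_y|\le3\delta$. Also, $\hat q_y(\pm1)=\beta\mp iy$, and $\hat q_y(l)=0$ for $|l|\ge2$. Conclude:
\begin{equation}\label{E:coef}
|\hat p_y(l)|\le2\beta+3\delta\le\tfrac1{40}\quad(l\ne0),\qquad\qquad|\hat p_{y^*}(l)|\le3\delta=\tfrac\varepsilon2\quad(l>0).
\end{equation}
Moreover, $\int q_0\cos=\beta$, and therefore
\begin{equation}\label{E:mean}
\int hp_0\ge\beta-3\delta-\delta>\tfrac1{200}.
\end{equation}

Choose $K$ such that $5^{-K}\le\varepsilon/2$, and take $y_s,\rho_s$ from Lemma \ref{L:extra}. Apply Lemma \ref{L:cond} to each of the densities $p_{y_0},\ldots,p_{y_K}$. They all give $H$ the same mean $a=m\int hp_0$, so they lead to \textit{the same} integer $M=\lfloor Na\rfloor$. Choose $N$ so large that, for all $s$ and all $n$ in $\Z^N$,
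\begin{equation}\label{E:close}
\Bigl|\widehat{p_{y_s}^{[N]}}(n)-\prod_j\hat p_{y_s}(n_j)\Bigr|\le8^{-K}\,\frac\varepsilon2,
\end{equation}
and, using \eqref{E:mean}, so large that $M\ge Nm/200$. Define
$$g:=\sum_{s=0}^K\rho_s\,p_{y_s}^{[N]},\qquad u:=\frac{Nm}M\,h.$$

As $\|h\|_A\le2$, (i) holds.

The set $V:=\{\theta\in P^N\mid\sum_jH(\theta_j)=M\}$ is open, since $H$ is locally constant on $P$. The function $g$ vanishes outside the compact set $V\cap(\supp w)^N$. On $V$, $\frac1N\sum_ju(\theta_j)=\frac1M\sum_jH(\theta_j)=1$. This proves (ii).

Note: $\hat g(0)=\sum_s\rho_s=1$. Now let $n$ have exactly $r\ge1$ nonzero coordinates, and define $Q_n(y):=\prod_j\hat p_y(n_j)$. Each factor is an affine function of $y$, and the factors with $n_j=0$ equal $1$. So $Q_n$ is a polynomial of degree at most $r$. By \eqref{E:close},
$$\Bigl|\hat g(n)-\sum_s\rho_sQ_n(y_s)\Bigr|\le\frac\varepsilon2.$$

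\textit{Case (i)}: $r>K$. By \eqref{E:coef}, $|\sum_s\rho_sQ_n(y_s)|\le8^K40^{-r}\le5^{-K}\le\varepsilon/2$. So $|\hat g(n)|\le\varepsilon$.

\textit{Case (ii)}: $r\le K$. Then $\sum_s\rho_sQ_n(y_s)=Q_n(y^*)$. By \eqref{E:coef}, $|Q_n(y^*)|\le\frac1{40}$, and $|Q_n(y^*)|\le\varepsilon/2$ if some $n_j$ is positive.

This proves (iii) and (iv).
\end{proof}

\subsection{Back to the circle}

\begin{corollary}\label{C:pair}
For each $\varepsilon>0$, there exist $F$ in $A$ and $G$ in $C^\infty(\T)$ such that:
\begin{enumerate}[\upshape (i)]
\item $\hat F(0)=1$, $\|F\|_A\le401$, and $F$ vanishes on a neighbourhood of $\supp G$;
\item $\hat G(0)=1$, $|\hat G(l)|\le1$ for all $l$, and $|\hat G(l)|\le\varepsilon$ for all $l>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\varepsilon':=\min(\frac\varepsilon3,\frac1{1000})$ and take $N,u,g$ from Lemma \ref{L:torus}, applied to $\varepsilon'$. Choose an integer $R\geq1$ such that $\sum_{n\notin[-R,R]^N}|\hat g(n)|\le\varepsilon'$, and put $\lambda:=2R+1$. Define
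$$F(x):=1-\frac1N\sum_{j=1}^Nu(\lambda^{j-1}x),\qquad G_0(x):=g(x,\lambda x,\ldots,\lambda^{N-1}x).$$
Then (i) holds with $G_0$ in the place of $G$.

The coefficient $\hat G_0(l)$ is the sum of the numbers $\hat g(n)$ over all $n$ such that $\sum_jn_j\lambda^{j-1}=l$. At most one of these $n$ belongs to $[-R,R]^N$. It is $0$ if $l=0$, it is nonzero if $l\neq0$, and it has a positive coordinate if $l>0$. Conclude: $|\hat G_0(0)-1|\le\varepsilon'$, and $|\hat G_0(l)|\le\frac1{30}+\varepsilon'$ for $l\ne0$, and $|\hat G_0(l)|\le2\varepsilon'$ for $l>0$. Define $G:=G_0/\hat G_0(0)$.
\end{proof}

\section{A set of uniqueness may carry a pseudomeasure that vanishes at $+\infty$}

\subsection{The main result}

\begin{theorem}\label{T:main}
There exist a compact set of uniqueness $E\subseteq\T$ and a nonzero pseudomeasure $S$ carried by $E$ such that $\hat S(n)\to0$ as $n\to+\infty$. Moreover, every pseudomeasure $T$ carried by $E$ satisfies
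$$\sup_n|\hat T(n)|\le401\limsup_{|n|\to\infty}|\hat T(n)|.$$
\end{theorem}

\begin{proof}
For each $k\ge1$, take $F_k,G_k$ from Corollary \ref{C:pair}, applied to $\varepsilon=2^{-k}$, and put $\tau_k:=2^{-k-1}$. We define smooth functions $S_0,S_1,\ldots$ and positive integers $\nu_1<\nu_2<\ldots$. Start with $S_0:=1$. Given $S_{k-1}$, choose $\nu_k$ so large that
\begin{equation}\label{E:tail}
\sum_{|j|\ge\nu_k/2}|\hat S_{k-1}(j)|\le\tau_k,
\end{equation}
and define $S_k(x):=S_{k-1}(x)\,G_k(\nu_kx)$.

Write a given integer $n$ as $l\nu_k+s$, where $-\nu_k/2<s\le\nu_k/2$. In the sum $\hat S_k(n)=\sum_{l'}\hat G_k(l')\hat S_{k-1}(n-l'\nu_k)$, all terms with $l'\ne l$ satisfy $|n-l'\nu_k|\ge\nu_k/2$. Hence
\begin{equation}\label{E:step}
|\hat S_k(n)-\hat G_k(l)\hat S_{k-1}(s)|\le\tau_k.
\end{equation}
We draw three conclusions.
\begin{enumerate}[\upshape 1.]
\item $\sup|\hat S_k|\le\sup|\hat S_{k-1}|+\tau_k$. So $|\hat S_k(n)|\le2$ for all $k$ and $n$.
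\item If $-\nu_k/2<n\le\nu_k/2$, then $l=0$, and $|\hat S_k(n)-\hat S_{k-1}(n)|\le\tau_k$.
\item If $n>\nu_k/2$, then $l>0$. By 1, \eqref{E:tail} and \eqref{E:step}, $|\hat S_k(n)-\hat S_{k-1}(n)|\le2\cdot2^{-k}+2\tau_k$.
\end{enumerate}
By 1 and 2, the sequences $\hat S_k$ converge pointwise and boundedly to the coefficient sequence of a pseudomeasure $S$, and $|\hat S(0)-1|\le\sum_k\tau_k=\frac12$. So $S\ne0$. By 2 and 3, the convergence is \textit{uniform on the set of the positive integers}. As every $\hat S_k$ vanishes at infinity, $\hat S(n)\to0$ as $n\to+\infty$.

The compact sets $\supp S_k$ decrease, and $S_k\to S$ in the sense of distributions. So $S$ is carried by $E:=\bigcap_k\supp S_k$. For each $k$, the function $x\mapsto F_k(\nu_kx)$ vanishes on a neighbourhood of $\supp S_k$, and thus on a neighbourhood of $E$. Apply Lemma \ref{L:test}, with $C=401$.
\end{proof}

\subsection{Some comments}
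The inequality in Theorem \ref{T:main} says that $E$ belongs to the class called $U'$ in \cite{KL}. The example is thus found already among the sets of uniqueness of the lowest Piatetski-Shapiro rank. By Rajchman's theorem, $S$ is not a measure.

The device of forcing an average $\frac1N\sum_j\cos\theta_j$ to stay away from $0$, while cancelling Fourier coefficients by a signed combination of Riesz products, is not ours. It belongs to the circle of ideas of Piatetski-Shapiro \cite{PS}, T.~K\"orner \cite{Ko} and R.~Kaufman \cite{Ka}, and N.~Lev and A.~Olevski\u{\i} \cite{LO05,LO11} use it with a combination whose moments are prescribed. In those papers the cancellation takes place on both sides, and the resulting set is not a set of uniqueness. Two things are different here. Our parameter moves the sine and leaves the mean of the cosine alone, so that the extrapolation to $y^*$ cancels one side only. And the staircase, together with the conditioning, makes the average \textit{exactly constant on an open set}. This excludes pseudofunctions, and not only Rajchman measures.

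\section{Rapid decay on one side yields a Rajchman measure}

\begin{theorem}\label{T:smooth}
Let the compact set $E\subseteq\T$ carry a nonzero distribution $S$ such that, for every $k$, $\hat S(n)=O(n^{-k})$ as $n\to+\infty$. Then $E$ carries a Rajchman probability measure. In particular, $E$ is not a set of uniqueness.
\end{theorem}

The proof occupies the next three Subsections. Replacing $S$ by its complex conjugate, we may assume that the numbers $c_n:=\hat S(n)$ decrease rapidly as $n\to-\infty$. As $n\to+\infty$, they grow at most like a power.

\subsection{Truncated Laurent series}
For $j\ge1$, define
$$N_j:=2^{2^j},\qquad r_j:=e^{-1/N_j},\qquad\Gamma_j:=\{z\mid|z|=r_j\},$$
and, for $0<|z|<1$,
$$L_j(z):=\sum_{n\ge-N_j}c_nz^n.$$
Note: $N_{j+1}=N_j^2$ and $N_j\ge4$.

\begin{lemma}\label{L:laurent}
There exist $D\ge2$, an index $j_1\geq2$ and a nondecreasing sequence of positive integers $\kappa_j\to\infty$ such that, for all $j\ge j_1$:
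\begin{enumerate}[\upshape (i)]
\item $|L_j|+1\le N_j^D$ on $\Gamma_j$;
\item $|L_j-L_{j-1}|\le N_j^{-\kappa_j}$ on $\Gamma_j$;
\item $|L_j(r_je^{ix})|<N_j^{-\kappa_j}$ whenever $\dist(x,E)\ge1/\kappa_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Gamma_j$, $|z^n|\le e$ for $-N_j\le n<0$. So (i) follows from the polynomial growth of the $c_n$. For the same reason, on $\Gamma_j$,
$$|L_j-L_{j-1}|\le e\sum_{n<-N_{j-1}}|c_n|,$$
and this is $O(N_j^{-k})$ for every $k$.

Choose a Schwartz function $\chi$ on $\R$ such that $\chi(t)=e^{-t}$ for $t\ge-1$. Put $\tilde\chi(\xi):=\int_\R\chi(t)e^{it\xi}\,dt$. By Poisson's formula,
$$\Lambda_N(x):=\sum_n\chi(n/N)e^{inx}=N\sum_l\tilde\chi\bigl(N(x+2\pi l)\bigr).$$
So $\Lambda_N$ and each of its derivatives are $O(N^{-k})$, for every $k$, uniformly outside any neighbourhood of $0$. As $S$ has finite order and is carried by $E$, it follows that
$$\sum_nc_n\chi(n/N)e^{inx}=\langle S,\Lambda_N(x-\cdot)\rangle=O(N^{-k})$$
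for every $k$, uniformly on each set $\{x\mid\dist(x,E)\ge d\}$, where $d>0$. For $N=N_j$, the left side differs from $L_j(r_je^{ix})$ only by the terms with $n<-N_j$, and their sum is $O(N_j^{-k})$ too.

We can therefore find $j_1<j_2<\ldots$ such that, for each $k$, (ii) and (iii) hold for all $j\ge j_k$ with $k$ in the place of $\kappa_j$. Define $\kappa_j:=k$ for $j_k\le j<j_{k+1}$.
\end{proof}

\subsection{From one circle to the next}
For $j\ge j_1$, define on $\Gamma_j$
$$U_j:=|L_j|+N_j^{-\kappa_j},\qquad v_j:=D-\frac{\log U_j}{\log N_j},\qquad W_j:=\{z\in\Gamma_j\mid v_j(z)\le\kappa_j\}.$$
The function $v_j$ is continuous, and $v_j\ge0$ by Lemma \ref{L:laurent}(i). For $z$ in $\Gamma_j$, let $\omega_z$ be the harmonic measure at $z$ of the disc bounded by $\Gamma_{j+1}$. It is a probability measure on $\Gamma_{j+1}$.

\begin{lemma}\label{L:onestep}
Let $j\ge j_1$, and let $z=r_je^{ix}$ belong to $W_j$. Then:
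\begin{enumerate}[\upshape (i)]
\item $\dist(x,E)<1/\kappa_j$;
\item $\int v_{j+1}\,d\omega_z\le\frac12v_j(z)+D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note: $U_j(z)\ge N_j^{D-\kappa_j}\ge2N_j^{-\kappa_j}$, and therefore $|L_j(z)|\ge\frac12U_j(z)\ge N_j^{-\kappa_j}$. So (i) follows from Lemma \ref{L:laurent}(iii).

The function $\zeta^{N_j}L_j(\zeta)$ is holomorphic in the unit disc, so the logarithm of its modulus is subharmonic. As $|z^{N_j}|=e^{-1}$, and $|\zeta^{N_j}|\le1$ on $\Gamma_{j+1}$, we obtain
$$\log|L_j(z)|-1\le\int\log|L_j|\,d\omega_z.$$
By Lemma \ref{L:laurent}(ii), $|L_j|\le U_{j+1}$ on $\Gamma_{j+1}$. Hence $\log U_j(z)-2\le\int\log U_{j+1}\,d\omega_z$. Divide by $\log N_{j+1}=2\log N_j$ and conclude:
$$\int v_{j+1}\,d\omega_z\le D-\frac{D-v_j(z)}2+\frac1{\log N_j}\le\frac{v_j(z)}2+D.\qedhere$$
\end{proof}

\subsection{A random walk towards $E$}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
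Find $n_0$ such that $c_{n_0}\ne0$. For large $j$,
$$\max_{\Gamma_j}|L_j|\ge|c_{n_0}|r_j^{n_0}\ge1/N_j.$$
So we may fix $J\ge j_1$ and $z_J$ in $\Gamma_J$ such that $\kappa_J\ge10D$ and $v_J(z_J)\le D+1\le2D$. In particular, $z_J\in W_J$.

For $j\ge J$ and $z$ in $W_j$, define $b_j(z):=\omega_z(\Gamma_{j+1}\setminus W_{j+1})$. By Lemma \ref{L:onestep}(ii) and Markov's inequality,
\begin{equation}\label{E:bad}
b_j(z)\le\frac{\frac12v_j(z)+D}{\kappa_{j+1}}\le\frac35.
\end{equation}
Let $\omega_z^*$ be $\omega_z$ conditioned on $W_{j+1}$. Note: $\omega^*_z\le\frac52\omega_z$, and the total variation of $\omega_z^*-\omega_z$ is $2b_j(z)$. Let $z_J,z_{J+1},\ldots$ be the Markov chain in which $z_{j+1}$, given $z_j$, has law $\omega^*_{z_j}$. Then $z_j\in W_j$ for all $j\geq J$.

\smallskip
\textit{The chain converges to a point of $E$.} For $z$ in $\Gamma_j$,
$$\int|\zeta-z|^2\,d\omega_z(\zeta)=r_{j+1}^2-r_j^2\le2/N_j.$$
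So $\Ex|z_{j+1}-z_j|\le4N_j^{-1/2}$. It follows that the chain almost surely has a limit $z_\infty=e^{iX}$, and that
\begin{equation}\label{E:rest}
\Ex|z_\infty-z_j|\le8N_j^{-1/2}.
\end{equation}
By Lemma \ref{L:onestep}(i), $X\in E$ almost surely. Let $\mu$ be the law of $X$.

\smallskip
\textit{The conditioning has little effect on average.} Conditioning on the event $\{v_{j+1}\le\kappa_{j+1}\}$ does not increase the mean of $v_{j+1}$. So, by Lemma \ref{L:onestep}(ii), $\Ex v_{j+1}(z_{j+1})\le\frac12\Ex v_j(z_j)+D$. By induction, $\Ex v_j(z_j)\le2D$ for all $j\ge J$. Now \eqref{E:bad} gives $\Ex b_j(z_j)\le2D/\kappa_{j+1}$. For each $n\ge0$, the function $\zeta^n$ is harmonic and bounded by $1$ in the unit disc. Conclude:
\begin{equation}\label{E:drift}
|\Ex z_{j+1}^n-\Ex z_j^n|\le2\,\Ex b_j(z_j)\le4D/\kappa_{j+1}.
\end{equation}

\smallskip
\textit{$\mu$ is a Rajchman measure.} Let $j>J$ and $N_j\le n<N_{j+1}$. Note: $|z_{j-1}^n|\le e^{-N_{j-1}}$. Use \eqref{E:drift} for the four steps from $z_{j-1}$ to $z_{j+3}$. Finally, by \eqref{E:rest},
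$$|\Ex z_\infty^n-\Ex z_{j+3}^n|\le8nN_{j+3}^{-1/2}\le8/N_{j+1}.$$
Altogether,
$$|\hat\mu(n)|=|\hat\mu(-n)|=|\Ex z_\infty^n|\le e^{-N_{j-1}}+\frac{16D}{\kappa_j}+\frac8{N_{j+1}},$$
and the right side tends to $0$ as $j\to\infty$.
\end{proof}

\subsection{Some comments}
The hypothesis of Theorem \ref{T:smooth} can be met on a set of Lebesgue measure zero: Kozma and Olevski\u{\i} constructed null series with a square-summable half \cite{KO03}, and even with a smooth half \cite{KO06}. Estimating the logarithm of an almost analytic function by means of harmonic measure is a familiar method in this subject, and it is used in \cite{KO06} to prove a uniqueness theorem. Here it serves to produce a measure.

Piatetski-Shapiro \cite{PS} found a compact set that carries a nonzero pseudofunction but no nonzero Rajchman measure. Theorem \ref{T:smooth} shows that, on such a set, no nonzero distribution has a smooth half.

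\section{No fixed power is sufficient}

The following simple example is a counterpart, with a rate, of Esterle's result \cite{Es}. It shows that the hypothesis of Theorem \ref{T:smooth} is needed for every $k$.

\begin{theorem}\label{T:power}
For each positive integer $k$, there is a compact $H$-set that carries a nonzero distribution $S$ such that $\hat S(n)=O(n^{-k})$ as $n\to+\infty$.
\end{theorem}

\begin{proof}
Choose $\chi$ in $C^\infty(\T)$ that equals $1$ on an open arc $I$ containing $\pi$ and is supported where $|1+e^{-i\theta}|\le\frac14$. Define $\gamma_M(\theta):=(1+e^{-i\theta})^M$ and $g_M:=(1-\chi)\gamma_M$. Note that $g_M$ vanishes on $I$.

Put $\sigma(n):=(1+n)^k$ for $n\ge0$ and $\sigma(n):=(1+|n|)^{-k-2}$ for $n<0$. We use the two norms
$$\|u\|_*:=\sum_n\sigma(n)|\hat u(n)|,\qquad\|u\|_{(k)}:=\sum_n(1+|n|)^k|\hat u(n)|.$$
The second one dominates the first, is submultiplicative, and is bounded by a constant times the norm of $C^{k+2}(\T)$.

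Let $u$ be smooth. For a positive integer $s$, put $\nu:=2^s$ and $M:=(k+1)s$, so that $2^M=\nu^{k+1}$. We claim:
\begin{equation}\label{E:claim}
\|u(x)g_M(\nu x)-u(x)\|_*\to0\qquad(s\to\infty).
\end{equation}
Write $g_M-1=(\gamma_M-1)-\chi\gamma_M$. First, $\|\chi\gamma_M\|_{(k)}=O(M^{k+2}4^{-M})$, and so
$$\|u(x)\,(\chi\gamma_M)(\nu x)\|_*\le\|u\|_{(k)}\,\nu^k\,\|\chi\gamma_M\|_{(k)}=O(M^{k+2}\nu^{-k-2}).$$
Secondly, $\gamma_M-1$ is a combination of the functions $e^{-il\theta}$, $l\ge1$, with positive coefficients whose sum is less than $\nu^{k+1}$. Uniformly in $l\ge1$,
$$\|u(x)e^{-il\nu x}\|_*\le(\nu/2)^{-k-2}\|u\|_A+\sum_{n>\nu/2}(1+n)^k|\hat u(n)|=O(\nu^{-k-2}).$$
So $\|u(x)(\gamma_M-1)(\nu x)\|_*=O(1/\nu)$. This proves \eqref{E:claim}.

Start with $S_0:=1$. Using \eqref{E:claim}, define $S_j(x):=S_{j-1}(x)g_{M_j}(\nu_jx)$, where $\nu_1<\nu_2<\ldots$ and $\|S_j-S_{j-1}\|_*\le2^{-j-1}$. The $S_j$ converge to a distribution $S$ with $\|S\|_*<\infty$ and $|\hat S(0)-1|\le\frac12$. It is carried by the compact $H$-set $\{x\mid\nu_jx\notin I\text{ for all }j\}$.
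\end{proof}

The distribution just obtained is not a pseudomeasure, in view of the remark on $H$-sets in \cite{KO13}. For pseudomeasures on compact sets of uniqueness we now know that one-sided decay is possible, and that one-sided decay faster than every power is not. We have not been able to decide whether the rate $O(n^{-\alpha})$ can occur for some $\alpha>0$.

\end{document}
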